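\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsfonts,amssymb,bm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\bb}{\bm{b}}
\newcommand{\Mm}{\mathbf{M}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\Dd}{\mathbf{D}}
\newcommand{\Bb}{\mathbf{B}}
\newcommand{\Kk}{\mathbf{K}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ddiv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cond}[thm]{Condition}

\begin{document}

\title[The canonical bundle formula and $\bb$-log abundance]{A short proof that the canonical bundle formula preserves $\bb$-log abundance}
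\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E30, 14C20, 14D06}

\begin{abstract}
Jiao, Liu, and Xie proved that generalized lc pairs with $\bb$-log abundant nef part are stable under the canonical bundle formula. We give a short proof of their theorem, for real coefficients, in the relative setting, and for fibers that need not be connected. It starts from Ambro's theorem for klt pairs, and needs neither a finite base change nor the minimal model program or the canonical bundle formula for generalized pairs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties in this paper are defined over $\Cc$.

Let $(X,B)$ be an lc pair and $f: X\to Z$ a contraction with $K_X+B\sim_{\Rr,Z}0$. The canonical bundle formula expresses $K_X+B$ as the pullback of $K_Z+B_Z+\Mm^Z_Z$, where $(Z,B_Z,\Mm^Z)$ is a generalized pair (g-pair) in the sense of Birkar and Zhang \cite{BZ16}. The moduli part $\Mm^Z$ is more than nef. It is $\bb$-abundant by Ambro \cite{Amb05} in the klt case and by Fujino and Gongyo \cite{FG14} in the lc case, and Hu \cite{Hu20} showed that it remains abundant on every glc center. More recently, Bakker, Filipazzi, Mauri, and Tsimerman \cite{BFMT25} proved the $\bb$-semi-ampleness conjecture of Prokhorov and Shokurov (see also \cite{HLS26}).

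\medskip

\noindent\textbf{Generalized pairs with $\bb$-log abundant nef part}. In an induction on dimension, the total space carries a g-pair as well. A canonical bundle formula still exists \cite{Fil19,Fil20,FS20,HL19}, but the identity morphism shows that the moduli part need not be more positive than the nef part. Jiao, Liu, and Xie proved that log abundance does pass to the base.

\begin{thm}[{\cite[Theorem 1.4]{JLX22}}]\label{thm: main}
Let $(X,B,\Mm)/U$ be a glc g-pair whose nef part $\Mm$ is $\bb$-log abundant$/U$ with respect to $(X,B,\Mm)$. Let $f: X\to Z$ be a projective surjective morphism$/U$ onto a normal variety with $K_X+B+\Mm_X\sim_{\Rr,Z}0$. Then
$$K_X+B+\Mm_X\sim_{\Rr}f^*(K_Z+B_Z+\Mm^Z_Z)$$
for a glc g-pair $(Z,B_Z,\Mm^Z)/U$ whose nef part $\Mm^Z$ is NQC$/U$ and $\bb$-log abundant$/U$ with respect to $(Z,B_Z,\Mm^Z)$. One can take for $B_Z$ and $\Mm^Z$ the usual discriminant and moduli parts, recalled in Subsection \ref{subsec: cbf}.
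\end{thm}

The purpose of this paper is to give a simpler proof of Theorem \ref{thm: main}.

\medskip

\noindent\textbf{Idea of the proof}. There are two simplifications.

First, we do not begin by showing that $\Mm^Z$ descends to some model and is nef. We show instead that $\Mm^Z$ is \emph{almost free}: it has effective representatives with arbitrarily small coefficient along any given divisor over $Z$. This makes sense for an arbitrary $\bb$-divisor and is checked one divisor at a time. When the generic fiber is gklt, it follows from Ambro's theorem by a single perturbation. Together with an inequality for toroidal morphisms, it yields descent, nefness, and abundance at once.

Second, we restrict to a glc place $S$ without changing the base. Let $S\to T'\to T$ be the Stein factorization of $S$ over its image. We must show that the moduli part of $S\to T'$ is the pullback of $\Mm^Z|_T$, and we again check this one divisor at a time. After adding a pullback to $B$, the chosen divisor of $T$ has log discrepancy zero. Ramification multiplies log discrepancies by positive integers, so it no longer matters, and neither do the multiplicities of the fibers. It remains to find one glc place of $S$ over a given divisor of $T'$, and one ordinary MMP provides it.

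\medskip

\noindent\textbf{Relation to earlier work}. The only earlier proof of Theorem \ref{thm: main} that we know is the one in \cite{JLX22}, which follows Hu's treatment of the case $\Mm=\mathbf 0$. We keep its overall plan, which goes back to \cite{FG14}: restrict to glc centers until Ambro's theorem applies. Table \ref{tab: tools} compares the tools. We do not use $\bb$-semi-ampleness.

\begin{table}[ht]
\caption{Ingredients of the two proofs}\label{tab: tools}
\begin{center}\small
\begin{tabular}{|l|c|c|}
\hline
 & \cite{JLX22} & This paper\\
\hline
Ambro's theorem & yes & yes\\
\hline
Equidimensional toroidal models & yes & yes\\
\hline
Finite base change to get reduced fibers & yes & no\\
\hline
Extension of finite covers \cite[Theorem A.1]{Hu20} & yes & no\\
\hline
Theory of good lc-trivial morphisms \cite{Hu20} & yes & no\\
\hline
Canonical bundle formula for $\Qq$-g-pairs & yes & no\\
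\hline
Minimal model program & for g-pairs & \cite{BCHM10} only\\
\hline
\end{tabular}
\end{center}
\end{table}

Several steps have close precedents. Almost freeness adapts to $\bb$-divisors a notion of Goodman \cite{Goo69}, whose relation to abundance is due to Mourougane and Russo \cite{MR97,Rus07}. The perturbation in Theorem \ref{thm: klt} merges the two perturbations of \cite[Section 3]{JLX22}. Toroidal models are used to study descent in \cite{Fil20,ACSS21,HP24}. Versions of Theorem \ref{thm: restriction} appear in \cite{FG14,FL19,Hu20,JLX22}, and we take from these papers the idea of running an MMP that moves whole fibers into the reduced boundary. Our treatment of finite morphisms and of real coefficients is along the lines of \cite{HL19,Hu20,JLX22}. All of these steps are proved below.

\section{Preliminaries}

Our terminology follows \cite{KM98,BCHM10,BZ16}. The varieties $X$ and $Z$ are normal, quasi-projective, and projective over $U$. A \emph{model} of $Z$ is a normal variety with a projective birational morphism to $Z$.

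\subsection{\texorpdfstring{$\bb$}{b}-divisors and generalized pairs}

A \emph{$\bb$-divisor} $\Dd$ over $Z$ is a formal $\Rr$-linear combination of the prime divisors over $Z$ whose trace $\Dd_V$ on each model $V$ is a finite sum. We compare $\bb$-divisors coefficientwise. The pullbacks of an $\Rr$-Cartier divisor $D$ form a $\bb$-divisor $\overline D$, and $\Dd$ \emph{descends} to $V$ if $\Dd=\overline{\Dd_V}$. We write $\Kk$ for the canonical $\bb$-divisor. We call $\Dd$ \emph{NQC}$/U$ if it descends to a model on which it is a non-negative combination of nef$/U$ Cartier divisors.

Let $\gamma:\tilde Z\to Z$ be finite and surjective. Each prime divisor $Q$ over $\tilde Z$ lies over a prime divisor $P$ over $Z$, with ramification index $e_Q$ and residue degree $d_Q$. The rules $\gamma_*Q=d_QP$ and $\gamma^*P=\sum_{Q\mapsto P}e_QQ$ define $\gamma_*$ and $\gamma^*$ on $\bb$-divisors, and $\gamma_*\gamma^*=\deg\gamma$. The pushforward of the principal $\bb$-divisor of a function is the principal $\bb$-divisor of its norm. A Cartier divisor on $\tilde Z$ is principal locally over $Z$, so
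\begin{equation}\label{equ: norm}
\gamma_*\overline N=\overline{\gamma_*N}\quad\text{for every $\Qq$-Cartier divisor $N$ on $\tilde Z$.}
\end{equation}

A \emph{g-sub-pair} $(X,B,\Mm)/U$ is given by an $\Rr$-divisor $B$ and an NQC$/U$ $\bb$-divisor $\Mm$ with $K_X+B+\Mm_X$ $\Rr$-Cartier. It is a \emph{g-pair} if $B\geq0$. The log discrepancies are defined by $K_Y+B_Y+\Mm_Y=p^*(K_X+B+\Mm_X)$ for all models $p:Y\to X$, where
$$B_Y=\sum_{E\subset Y}\bigl(1-a(E,X,B,\Mm)\bigr)E.$$
We define $B_Y$ by the same sum for any normal $Y$ birational to $X$ whose prime divisors are divisors over $X$. The g-(sub-)pair is \emph{(sub-)glc} if all log discrepancies are non-negative. A \emph{glc place} is then a divisor of log discrepancy $0$, and its center is a \emph{glc center}. If $\Mm$ descends to $X$, the log discrepancies are those of $(X,B)$.

\subsection{Discriminant and moduli parts}\label{subsec: cbf}

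Let $f:X\to Z$ be a contraction. Suppose that $(X,B,\Mm)$ is sub-glc over the generic point of $Z$, and that $K_X+B+\Mm_X\sim_{\Rr}f^*L$. For a prime divisor $E$ over $X$, the restriction of $\ord_E$ to $\Cc(Z)$ is either trivial or equal to $m_E\ord_P$ for a prime divisor $P$ over $Z$ and an integer $m_E\geq1$. We say accordingly that $E$ is \emph{horizontal} or \emph{lies over} $P$. The \emph{discriminant} $\Bb^Z$ and the \emph{moduli part} $\Mm^Z$ are defined by
$$t_P:=\min_{E\mapsto P}\frac{a(E,X,B,\Mm)}{m_E},\qquad \Bb^Z:=\sum_P(1-t_P)P,\qquad \Mm^Z:=\overline L-\Kk-\Bb^Z.$$
They do not change when $X$ and $Z$ are replaced with models. We write $B_V$ for the trace of $\Bb^Z$ on a model $V$ of $Z$.

The number $t_P$ is the glc threshold of the pullback of $P$ over the generic point of $P$. If $P\subset Z$, $\Mm$ descends to $X$, and $(X,\Supp B\cup f^{-1}(P))$ is log smooth, then the minimum is attained at a component of $f^{-1}(P)$. By generic smoothness, $t_P=1$ for all but finitely many $P$ on a given model.

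For an $\Rr$-Cartier divisor $G$ on $Z$, the \emph{shift by $G$} replaces $B$ and $L$ with $B+f^*G$ and $L+G$. It adds $\overline G$ to $\Bb^Z$ and does not change $\Mm^Z$.

Now let $f$ be projective and surjective, with Stein factorization $X\to\tilde Z\xrightarrow{\gamma}Z$. As in \cite{FG12,HL19,JLX22}, put
$$\Mm^Z:=\frac1{\deg\gamma}\gamma_*\Mm^{\tilde Z},\qquad\Bb^Z:=\overline L-\Kk-\Mm^Z,$$
where the same rational form defines $K_Z$ and $K_{\tilde Z}$. The Hurwitz formula gives
\begin{equation}\label{equ: average}
1-\mult_P\Bb^Z=\frac1{\deg\gamma}\sum_{Q\mapsto P}d_Qt_Q.
\end{equation}
If $(X,B,\Mm)$ is a glc g-pair, then $t_Q\geq0$ for all $Q$, and $t_Q\leq1$ for $Q\subset\tilde Z$. Hence, as soon as $\Mm^Z$ is NQC$/U$, the triple $(Z,B_Z,\Mm^Z)/U$ is a glc g-pair with log discrepancies \eqref{equ: average}, and $K_Z+B_Z+\Mm^Z_Z=L$.

\begin{defn}\label{defn: admissible}
A contraction$/U$ $f:(X,B,\Mm)\to Z$ is an \emph{admissible fibration}$/U$ if
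\begin{enumerate}
\item $(X,B,\Mm)/U$ is a sub-glc g-sub-pair with rational coefficients, and $K_X+B+\Mm_X\sim_{\Qq}f^*L$ for a $\Qq$-Cartier divisor $L$, and
\item there are a non-empty open set $Z^0\subset Z$ and a normal variety $X^0$, projective over $Z^0$ and birational to $X$ over $Z$, with $B_{X^0}\geq0$.
\end{enumerate}
\end{defn}

Condition (2) holds if $B\geq0$. Since we may shrink $Z^0$, it is unaffected by shifts and by passing to models of $X$ and $Z$.

\subsection{Abundance and almost freeness}

An $\Rr$-Cartier divisor $D$ on $X$ is \emph{abundant}$/U$ if $\kappa_\iota(X/U,D)=\kappa_\sigma(X/U,D)$. Both dimensions are computed on the generic fiber of $X$ over its image in $U$. We use three standard facts; see \cite[Chapters II, V]{Nak04} and \cite[Section 2]{HH20} for the first two.
\begin{enumerate}
\item[(A1)] A nef$/U$ divisor is abundant$/U$ if and only if its pullback under a projective surjective morphism of normal varieties is.
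\item[(A2)] If $D\geq0$, then both dimensions depend only on $\Supp D$.
\item[(A3)] If a $\Qq$-divisor $D$ is nef and abundant$/U$, then on some model $p:X'\to X$ the divisor $p^*D$ is $\Qq$-linearly equivalent to the pullback of a nef and big$/U$ divisor under a contraction$/U$ (\cite[Proposition 2.1]{Kaw85}, \cite[Proposition 6-1-3]{KMM87}). By Kodaira's lemma, there is then a $\Qq$-divisor $F\geq0$ such that $p^*D-\epsilon F$ is semi-ample$/U$ for all rational $0<\epsilon\leq1$.
\end{enumerate}

Let $(X,B,\Mm)/U$ be sub-glc, and let $\Dd$ descend to a nef$/U$ divisor on a model $Y$. We say that $\Dd$ is \emph{$\bb$-abundant}$/U$ if $\Dd_Y$ is abundant$/U$. It is \emph{$\bb$-log abundant}$/U$ with respect to $(X,B,\Mm)$ if, in addition, $\Dd_Y$ is abundant$/U$ on the normalization of every glc center of $(Y,B_Y,\Mm)$. By (A1), the additional condition means that $\Dd|_E$ is $\bb$-abundant$/U$ for every glc place $E$. Here $\Dd|_E:=\overline{\Dd_Y|_E}$, with $Y$ chosen to contain $E$ as a normal divisor.

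\begin{defn}\label{defn: almost free}
A $\Qq$-$\bb$-divisor $\Dd$ over $Z$ is \emph{almost free} if, for every prime divisor $P$ over $Z$ and every $\epsilon>0$, there are an integer $m\geq1$ and $\varphi\in\Cc(Z)^*$ such that
$$\Dd':=\Dd+\tfrac1m\overline{\ddiv\varphi}\geq0\qquad\text{and}\qquad\mult_P\Dd'<\epsilon.$$
We do not assume that $\Dd$ descends to any model.
\end{defn}

\begin{lem}\label{lem: almost free}
\begin{enumerate}
\item Almost freeness is preserved by sums, positive rational multiples, and pushforward under finite surjective morphisms.
\item If $\Dd$ is almost free, then $\Dd\leq\overline{\Dd_V}$ for every smooth model $V$.
\item Let $U$ be affine and $D$ a $\Qq$-Cartier divisor on $Z$. Then $\overline D$ is almost free if and only if $D$ is nef and abundant$/U$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Sums and multiples are clear. In Definition \ref{defn: almost free} we can treat finitely many divisors at once: choose a common $m$ and take a general $\Cc$-linear combination of the functions. For a pushforward, do this for the divisors lying over $P$ and take the norm of the resulting function.

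(2) We have $\Dd-\overline{\Dd_V}=\Dd'-\overline{\Dd'_V}\leq\Dd'$, and $\mult_P\Dd'$ can be made arbitrarily small.

(3) If $D$ is nef and abundant$/U$, use (A3) and add to $\epsilon F$ a general effective $\Qq$-divisor that is $\Qq$-linearly equivalent to $p^*D-\epsilon F$.

Conversely, let $\overline D$ be almost free. We may assume that $D\geq0$, which gives nefness if $\dim Z\leq1$. Otherwise, let $C$ be a curve contracted over $U$. Choose a smooth model $p:V\to Z$ with a smooth prime divisor $P$ such that $p(P)=C$. For arbitrarily small $\delta\geq0$, the class $(p^*D-\delta P)|_P$ is effective. So the pullback of $D|_C$ to $P$ is pseudo-effective, and $D\cdot C\geq0$.

For abundance, let $R\subset\Cc(Z)$ be the ring $\bigcup_mH^0(Z,\lfloor mD\rfloor)$. Its fraction field is finitely generated. For large and divisible $m$, it is therefore the function field of the image $Y$ of the rational map$/U$ defined by $mD$. Passing to a model does not change $R$, so we may assume that this map is a morphism $\phi:Z\to Y$. By almost freeness, each component of $D$ is a pole of some $\varphi\in R\subset\Cc(Y)$, and hence does not dominate $Y$. Thus $D\leq\phi^*A$ for an ample divisor $A$ on $Y$, and
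$$\kappa_\sigma(Z/U,D)\leq\kappa_\sigma(Z/U,\phi^*A)=\dim(Y/U)\leq\kappa_\iota(Z/U,D),$$
where $\dim(Y/U)$ is the relative dimension of $Y$ over its image. The inequality $\kappa_\iota\leq\kappa_\sigma$ always holds.
\end{proof}

\subsection{Results from the literature}

\begin{thm}[{\cite[Theorem 3.3]{Amb05}}]\label{thm: ambro}
Let $X\to Z$ be a contraction of normal projective varieties and $\Delta$ a $\Qq$-divisor with $K_X+\Delta\sim_{\Qq,Z}0$. Suppose that, over the generic point of $Z$, $\Delta$ is effective and $(X,\Delta)$ is klt. Then the moduli part descends to a nef and abundant divisor on a model of $Z$.
\end{thm}

\begin{thm}[{\cite[Theorem 2.1, Proposition 4.4]{AK00}}]\label{thm: toroidal}
Let $X\to Z$ be a contraction and $D\subsetneq X$ a closed subset. There are models $W$ of $X$ and $V$ of $Z$ such that the induced map is an equidimensional toroidal morphism $(W,\Sigma_W)\to(V,\Sigma_V)$, the pair $(V,\Sigma_V)$ is log smooth, and $\Sigma_W$ contains the preimages of $D$ and $\Sigma_V$.
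\end{thm}

\begin{thm}[{\cite[Corollaries 1.4.2, 3.9.2]{BCHM10}}]\label{thm: bchm}
Let $(X,\Delta)$ be a $\Qq$-factorial klt pair, projective over $Z$, with $\Delta$ big$/Z$ and $K_X+\Delta$ pseudo-effective$/Z$. Then some $(K_X+\Delta)$-MMP$/Z$ ends with a model on which $K_X+\Delta$ becomes semi-ample$/Z$. In particular, the prime divisors it contracts are exactly those in the stable base locus of $K_X+\Delta$ over $Z$.
\end{thm}

For a contraction $X\to Z$, a divisor $E$ on $X$ is \emph{very exceptional}$/Z$ if it is vertical and every prime divisor of $Z$ is the image of a prime divisor not contained in $\Supp E$. For a birational contraction this just means exceptional.

\begin{lem}[{Shokurov's negativity lemma, \cite[Lemma 3.3]{Bir12}}]\label{lem: negativity}
Let $E\geq0$ be $\Rr$-Cartier and very exceptional$/Z$. Suppose that, for each component $\Gamma$ of $E$, we have $E\cdot\ell\geq0$ for all curves $\ell\subset\Gamma$ that are contracted over $Z$ and do not lie in a certain countable union of proper closed subsets of $\Gamma$. Then $E=0$.
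\end{lem}

\section{Canonical bundle formula: the generically klt case}

This section proves almost freeness of the moduli part when the generic fiber is gklt. It also shows that, in general, an almost free moduli part descends.

\begin{thm}\label{thm: klt}
Let $U$ be affine and $f:(X,B,\Mm)\to Z$ an admissible fibration$/U$ with no horizontal glc place. If $\Mm$ is $\bb$-abundant$/U$, then $\Mm^Z$ is almost free.
\end{thm}
\begin{proof}
Fix a prime divisor $P$ over $Z$. Passing to models and using (A3), we may assume that $Z$ is smooth and contains $P$, that $\Mm$ descends to $X$, that $\Mm_X-\epsilon F$ is semi-ample for some $F\geq0$ and all rational $0<\epsilon\leq1$, and that $(X,\Supp B\cup\Supp F\cup f^{-1}(P))$ is log smooth. Put
$$G:=\epsilon F+\tfrac1kA\sim_{\Qq}\Mm_X,$$
where $k\geq2$ is sufficiently divisible and $A\in|k(\Mm_X-\epsilon F)|$ is general. For small $\epsilon$, the sub-pair $(X,B+G)$ is sub-klt over the generic point of $Z$, and $K_X+B+G\sim_{\Qq}f^*L$. Let $\NN$ be its moduli part.

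The log discrepancies of $(X,B+G)$ are at most those of $(X,B,\Mm)$. Both thresholds at $P$ are computed on $X$, and $A$ shares no component with $f^{-1}(P)$. Thus, if $c$ bounds the coefficients of $F$,
\begin{equation}\label{equ: approx}
\NN\leq\Mm^Z\qquad\text{and}\qquad\mult_P(\Mm^Z-\NN)\leq c\epsilon.
\end{equation}

We check that $\NN$ is almost free. Write $K_X+B+G=f^*L+\frac1r\ddiv\psi$. Extend $X^0\to Z^0$ to a contraction $\bar X\to\bar Z$ of normal projective varieties with $Z\subset\bar Z$ open, and put $\Delta:=\frac1r\ddiv\psi-K_{\bar X}$. Over $Z$, the sub-pairs $(\bar X,\Delta)$ and $(X,B+G-f^*L)$ have the same log discrepancies. So the moduli part of $(\bar X,\Delta)\to\bar Z$ restricts to $\NN$ over $Z$. Over the generic point, $\Delta\geq B_{X^0}\geq0$ and $(\bar X,\Delta)$ is klt. By Theorem \ref{thm: ambro} and Lemma \ref{lem: almost free}(3), $\NN$ is almost free.

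Choose $\NN+\frac1m\overline{\ddiv\varphi}\geq0$ with coefficient less than $\epsilon$ at $P$. By \eqref{equ: approx}, $\Mm^Z+\frac1m\overline{\ddiv\varphi}$ is effective, with coefficient less than $(c+1)\epsilon$ at $P$.
\end{proof}

\begin{lem}\label{lem: descent}
Let $f:X\to Z$ be a contraction with $X$ smooth, and $D$ a reduced divisor on $X$. There is a smooth model $V$ of $Z$ with the following property. If $(X,B,\Mm)$ is sub-glc, $\Supp B\subset D$, $\Mm$ descends to $X$, and $K_X+B+\Mm_X\sim_{\Rr,Z}0$, then
$$\Mm^Z\geq\overline{\Mm^Z_V}.$$
In particular, $\Mm^Z$ descends to $V$ if it is almost free over each member of an open cover of $Z$.
\end{lem}
\begin{proof}
Take $g:(W,\Sigma_W)\to(V,\Sigma_V)$ from Theorem \ref{thm: toroidal}, and put $C:=B_W+g^*(\Sigma_V-B_V)$. We first show that $C\leq\Sigma_W$. Let $\Gamma\subset W$ be a prime divisor. If $\Gamma$ is horizontal, then $\mult_\Gamma C=\mult_\Gamma B_W\leq1$, and this number is at most $0$ unless the center of $\Gamma$ on the smooth variety $X$ lies in $D$. If $\Gamma$ is vertical, then $H:=g(\Gamma)$ is a divisor by equidimensionality, and $\mult_\Gamma(B_W+t_Hg^*H)\leq1$. Thus $\mult_\Gamma C\leq1$ if $H\subset\Sigma_V$, and $\mult_\Gamma C\leq1-m_\Gamma\leq0$ otherwise. This proves $C\leq\Sigma_W$.

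Let $E$ be any divisor over $W$ lying over a divisor $P$ over $V$. We claim that
$$a(E,W,\Sigma_W)\geq m_E\,a(P,V,\Sigma_V).$$
As $g$ is toroidal, $\mathcal O_W(K_W+\Sigma_W)$ is locally generated by $g^*\omega\wedge\eta$, where $\omega$ generates $\mathcal O_V(K_V+\Sigma_V)$ and $\eta$ is a wedge of forms $dz/z$. Write $\omega=u\eta'$, where $\eta'$ is also such a wedge and $\ord_Pu=a(P,V,\Sigma_V)$. The form $g^*\eta'\wedge\eta$ has at most a simple pole along $E$. So $a(E,W,\Sigma_W)=1+\ord_E(g^*\omega\wedge\eta)\geq m_E\ord_Pu$, as claimed.

Combining the two inequalities, we get
$$a(E,X,B,\Mm)-m_E\ord_P(\Sigma_V-B_V)=a(E,W,C)\geq m_E\,a(P,V,\Sigma_V).$$
Hence $t_P\geq a(P,V,B_V)$ for all $P$. This says that $\Kk+\Bb^Z\leq\overline{K_V+B_V}$, which is the required inequality. The last assertion follows from Lemma \ref{lem: almost free}(2).
\end{proof}

\section{Canonical bundle formula: restriction to glc places}

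In this section we compare $\Mm^Z$ with the moduli part of a glc place. The next lemma is our only use of the minimal model program.

\begin{lem}\label{lem: dlt}
Let $f:(X,B,\Mm)\to Z$ be an admissible fibration$/Z$ with $Z$ smooth, and let $S$ be a glc place. Let $\Sigma\supset Z\setminus Z^0$ be a reduced divisor such that $t_H=0$ for every component $H$ of $\Sigma$. Then there is a projective morphism $h:Y\to Z$, with $Y$ birational to $X$ over $Z$, such that $(Y,B_Y)$ is a $\Qq$-factorial dlt pair, $S$ is a component of $\lfloor B_Y\rfloor$, and $h^{-1}(\Sigma)\subset\lfloor B_Y\rfloor$.
\end{lem}
\begin{proof}
We may take $Z^0=Z\setminus\Sigma$. Passing to a model of $X$, we may assume that $\Mm$ descends to $X$, that $S\subset X$, that $(X,\Supp B\cup f^{-1}(\Sigma))$ is log smooth, and that $f^{-1}(Z^0)\to X^0$ is a morphism. Let $\Theta$ be obtained from $B$ by raising the coefficients along $f^{-1}(\Sigma)$ to $1$ and the remaining negative coefficients to $0$. Put $E:=\Theta-B\geq0$. Then:
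\begin{enumerate}
\item[(i)] over $Z^0$, the divisor $E$ is exceptional$/X^0$, because $B_{X^0}\geq0$;
\item[(ii)] each component $H$ of $\Sigma$ is the image of a prime divisor not in $\Supp E$, because $t_H=0$.
\end{enumerate}

Fix an ample divisor $A$ on $X$. We claim that, for small rational $\epsilon>0$, the stable base locus of $E+\epsilon A$ over $Z$ equals $\Supp E$. It is contained in $\Supp E$. If the claim fails, there are a component $\Gamma$ of $E$, numbers $\epsilon_i\to0$, and divisors $0\leq G_i\sim_{\Qq,Z}E+\epsilon_iA$ not containing $\Gamma$. Subtract from $E$ and $G_i$ their coefficientwise minimum. We obtain effective divisors $E_i$ and $G_i'$ without common components such that
$$G'_i\sim_{\Qq,Z}E_i+\epsilon_iA,\qquad E_i\leq E,\qquad\mult_\Gamma E_i=\mult_\Gamma E.$$
A subsequence of the $E_i$ converges to some $E'\neq0$ with $0\leq E'\leq E$. Discarding finitely many terms, we may assume that no $G'_i$ contains a component of $E'$. We have $E'\cdot\ell\geq0$ for every curve $\ell$ that is contracted over $Z$ and lies in no $G'_i$. By (i) and Lemma \ref{lem: negativity} over $X^0$, the divisor $E'$ is supported in $f^{-1}(\Sigma)$. By (ii), it is then very exceptional$/Z$. Lemma \ref{lem: negativity} now gives $E'=0$, a contradiction.

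Fix such an $\epsilon$. As $\Mm_X+\epsilon A$ is ample$/Z$, there is an ample $0\leq A'\sim_{\Qq,Z}\Mm_X+\epsilon A$ such that $(X,\Theta+A')$ is dlt. Moreover, $\Theta+A'$ is $\Qq$-linearly equivalent to a big klt boundary, and
$$K_X+\Theta+A'\sim_{\Qq,Z}E+\epsilon A.$$
By Theorem \ref{thm: bchm}, some $(K_X+\Theta+A')$-MMP$/Z$, say $X\dashrightarrow Y$, contracts exactly the components of $E$. So $S$ survives, and $B_Y$ is the pushforward of $\Theta$. An MMP preserves $\Qq$-factorial dlt pairs, and removing the transform of $A'$ keeps the pair dlt. Finally, $h^{-1}(\Sigma)$ is the support of a Cartier divisor, and all its components come from $f^{-1}(\Sigma)\subset\lfloor\Theta\rfloor$.
\end{proof}

\begin{cond}\label{cond: restriction}
We are given an admissible fibration$/U$ $f:(X,B,\Mm)\to Z$ and a glc place $S$, and one of the following holds:
\begin{enumerate}
\item[(a)] $S$ is horizontal. We then put $T:=Z$ and $\Mm^Z|_T:=\Mm^Z$.
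\item[(b)] $S$ lies over a prime divisor $T$ over $Z$, and $\Mm^Z$ descends to a model of $Z$.
\end{enumerate}
We assume that $\dim T>0$. We pass to models such that $(X,\Supp B)$ is log smooth, $S\subset X$, $\Mm$ descends to $X$, $T\subset Z$ are smooth, and, in case (b), $\Mm^Z$ descends to $Z$. We put $B_S:=(B-S)|_S$ and $\Mm^S:=\Mm|_S$, and let $S\to T'\xrightarrow{\gamma}T$ be the Stein factorization.
\end{cond}

\begin{thm}\label{thm: restriction}
Under Condition \ref{cond: restriction}, $(S,B_S,\Mm^S)\to T'$ is an admissible fibration$/U$, and its moduli part satisfies
$$\Mm^{T'}\sim_{\Qq}\gamma^*(\Mm^Z|_T).$$
\end{thm}
\begin{proof}
Definition \ref{defn: admissible}(1) holds by adjunction, with the divisor $\gamma^*(L|_T)$ on $T'$. Definition \ref{defn: admissible}(2) will be checked in Step 3.

\medskip

\noindent\textbf{Step 1}. We restate the formula in terms of coefficients. For a prime divisor $D$ over $T$, put $\alpha_D:=t_D$ in case (a). In case (b), $T$ has coefficient $1$ in $B_Z$, and we put $\alpha_D:=a(D,T,(B_Z-T)|_T)$. In both cases
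$$\Mm^Z|_T\sim_{\Qq}\overline{L|_T}-\Kk-\sum_D(1-\alpha_D)D.$$
Denote the thresholds of $(S,B_S,\Mm^S)\to T'$ by $t'_Q$. By the Hurwitz formula, it suffices to prove
\begin{equation}\label{equ: coefficient}
t'_Q=e_Q\alpha_D
\end{equation}
for every prime divisor $Q$ over $T'$, where $D$ is the divisor below $Q$. Neither side changes on higher models of $X$ and $Z$. In case (b) this uses $\Kk+\Bb^Z=\overline{K_Z+B_Z}$.

\medskip

\noindent\textbf{Step 2}. We fix $Q$ and reduce to the case $\alpha_D=0$. Blow up $Z$ so that $D$ is a divisor on $T$. Choose a hypersurface of $Z$ containing $D$ but not $T$, and take a log resolution. We may then assume that there is a reduced simple normal crossing divisor $\Sigma\supset\Supp B_Z\cup(Z\setminus Z^0)$ with a component $H\neq T$ containing $D$.

Shift by $G:=\Sigma-B_Z$, whose support does not contain $T$. This lowers both sides of \eqref{equ: coefficient} by $e_Q\ord_D(G|_T)$, and changes nothing over the generic point of $T$. Now $B_Z=\Sigma$ and $\alpha_D=0$, and we must show that $t'_Q=0$.

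We may still assume that $(X,B,\Mm)$ is sub-glc. In case (a) we have $t_D=0$, so it suffices to shrink $Z$ around the generic point of $D$. This affects neither $t'_Q$ nor Definition \ref{defn: admissible}(2). In case (b) we have $t_P=a(P,Z,\Sigma)\geq0$ for every $P$ over $Z$, because $\Mm^Z$ descends to $Z$. By adjunction $(S,B_S,\Mm^S)$ is sub-glc, so $t'_Q\geq0$.

\medskip

\noindent\textbf{Step 3}. We find a glc place over $Q$. Take $h:Y\to Z$ from Lemma \ref{lem: dlt}, and let $S_Y\subset Y$ be the transform of $S$. By dlt adjunction \cite[Section 4.2]{Kol13}, $S_Y$ is normal and $(K_Y+B_Y)|_{S_Y}=K_{S_Y}+\Delta$ with $\Delta\geq0$. Moreover, every prime divisor of $S_Y$ lying on another component of $\lfloor B_Y\rfloor$ has coefficient $1$ in $\Delta$.

We may assume that $p:X\to Y$ is a morphism. Since $K_X+B+\Mm_X\sim_{\Qq,Z}0$, this divisor is the pullback of $K_Y+B_Y+\Mm_Y$. Therefore
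$$K_X+B=p^*(K_Y+B_Y)+(p^*\Mm_Y-\Mm_X).$$
The last term is $p$-exceptional, and it is effective by the usual negativity lemma. Restricting to $S$, we find
$$(p|_S)_*B_S\geq\Delta\geq0.$$
As $S_Y$ is normal, $S_Y\to T$ factors through $T'$. So $S_Y$ provides the model required by Definition \ref{defn: admissible}(2).

Choose a prime divisor $\Gamma\subset S_Y$ dominating $Q$. It lies in $h^{-1}(H)$, which is a union of components of $\lfloor B_Y\rfloor$ other than $S_Y$. Thus $\mult_\Gamma\Delta=1$, so $a(\Gamma,S,B_S,\Mm^S)\leq0$. Hence $t'_Q=0$.
\end{proof}

\section{Proof of the main theorem}

We first treat contractions with rational coefficients, and then deduce Theorem \ref{thm: main}.

\begin{thm}\label{thm: rational}
Let $U$ be affine and $f:(X,B,\Mm)\to Z$ an admissible fibration$/U$ such that $\Mm$ is $\bb$-log abundant$/U$ with respect to $(X,B,\Mm)$. Then:
\begin{enumerate}
\item $\Mm^Z$ is almost free, and hence descends to a model of $Z$ by Lemma \ref{lem: descent};
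\item $\Mm^Z|_T$ is almost free for every prime divisor $T$ over $Z$ with $t_T=0$.
\end{enumerate}
\end{thm}
\begin{proof}
Over a point there is nothing to prove, so we assume $\dim Z>0$ in (1) and $\dim T>0$ in (2). Under Condition \ref{cond: restriction}, $S$ and the glc centers of $(S,B_S,\Mm^S)$ are strata of $B^{=1}$. So $\Mm^S$ is $\bb$-log abundant$/U$ with respect to $(S,B_S,\Mm^S)$. By Theorem \ref{thm: restriction}, $(S,B_S,\Mm^S)\to T'$ satisfies the hypotheses of the present theorem, and
$$\Mm^Z|_T\sim_{\Qq}\frac1{\deg\gamma}\gamma_*\Mm^{T'}.$$
By Lemma \ref{lem: almost free}(1), $\Mm^Z|_T$ is therefore almost free whenever (1) holds for $S\to T'$.

We prove (1) by induction on $\dim X$. If there is no horizontal glc place, we apply Theorem \ref{thm: klt}. Otherwise we apply the previous paragraph in case (a). For (2), choose a glc place $S$ lying over $T$. By (1) we are in case (b), and the previous paragraph applies again.
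\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Write $K_X+B+\Mm_X\sim_{\Rr}f^*L$, and let $X\to\tilde Z\xrightarrow{\gamma}Z$ be the Stein factorization. By Subsection \ref{subsec: cbf}, it suffices to show that $\Mm^Z$ is NQC$/U$, and that $\Mm^Z|_T$ is $\bb$-abundant$/U$ when $T=Z$ or $T$ is a glc place of $(Z,B_Z,\Mm^Z)$.

Fix a log resolution $p:W\to X$ to which $\Mm$ descends, with $\Mm_W=\sum\mu_jM_j$, where $\mu_j>0$ and the $M_j$ are nef$/U$ Cartier divisors. Let $V$ be the model of $\tilde Z$ given by Lemma \ref{lem: descent} for $W\to\tilde Z$ and $\Supp B_W$.

\medskip

\noindent\textbf{Step 1}. Suppose that $B$, $\Mm$, $L$, and the linear equivalence are rational. Then $X\to\tilde Z$ is admissible, and Theorem \ref{thm: rational} applies over every affine open subset of $U$. So $\Mm^{\tilde Z}$ descends to $V$.

By flattening $V\to Z$ and resolving, we find a smooth model $Z'$ of $Z$ whose normalization $\gamma':\tilde Z'\to Z'$ in $\Cc(\tilde Z)$ dominates $V$. Put $N:=\Mm^{\tilde Z}_{\tilde Z'}$. By \eqref{equ: norm}, $\Mm^Z$ descends to $Z'$, with trace $\frac1{\deg\gamma}\gamma'_*N$.

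Let $T$ be a prime divisor over $Z$ with $\mult_T\Bb^Z=1$. Passing to a higher $Z'$, we may assume that $T$ is a smooth divisor on $Z'$. By \eqref{equ: average}, $t_Q=0$ for every $Q$ lying over $T$. Let $\gamma_Q:Q^\nu\to T$ be the finite morphism from the normalization of $Q\subset\tilde Z'$. The projection formula gives
$$(\gamma'_*N)|_T\sim_{\Qq}\sum_{Q\mapsto T}e_Q(\gamma_Q)_*(N|_{Q^\nu}).$$
By Theorem \ref{thm: rational}, \eqref{equ: norm}, and Lemma \ref{lem: almost free}(1), both $\Mm^Z$ and $\Mm^Z|_T$ are almost free over every affine open subset of $U$. By Lemma \ref{lem: almost free}(3), they are nef and $\bb$-abundant$/U$.

\medskip

\noindent\textbf{Step 2}. In general, we let the coefficients vary. Write $B_W=\sum b_iB_i$ with $B_i$ prime and $b_i\neq0$, and $L=\sum l_kL_k$ with $L_k$ Cartier. We have a relation
\begin{equation}\label{equ: relation}
K_W+\sum b_iB_i+\sum\mu_jM_j=\sum l_k\,p^*f^*L_k+\sum r_s\ddiv\varphi_s.
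\end{equation}
Let $R$ be $W$ or one of the finitely many strata of $B_W^{=1}$. Then $\Mm_W|_R$ is nef and abundant$/U$. So, over a non-empty open subset of the image of $R$ in $U$, we have a relation
\begin{equation}\label{equ: strata}
\sum\mu_jM_j|_R=\sum c_{R,n}F_{R,n}+\sum r_{R,s}\ddiv\varphi_{R,s}
\end{equation}
with $F_{R,n}$ prime and $c_{R,n}>0$, where each $M_j|_R$ is a fixed Cartier divisor in its class.

Let $x_0$ be the vector of all coefficients $b_i,\mu_j,l_k,r_s,c_{R,n},r_{R,s}$. Let $\Omega$ be a small convex neighborhood of $x_0$ in the smallest rational affine subspace containing $x_0$. The relations \eqref{equ: relation} and \eqref{equ: strata}, and any equalities $b_i=1$, are rational affine conditions, so they hold on $\Omega$. We take $\Omega$ so small that the signs of the coordinates and any inequalities $b_i<1$ persist.

Pushing \eqref{equ: relation} forward to $X$, we obtain for each $x\in\Omega$ a glc g-pair $(X,B(x),\Mm(x))/U$ with $K_X+B(x)+\Mm(x)_X\sim_{\Rr}f^*L(x)$. Its glc centers on $W$ do not depend on $x$. By \eqref{equ: strata} and (A2), $\Mm(x)$ is $\bb$-log abundant$/U$ with respect to this g-pair. Thus Step 1 applies to every rational $x\in\Omega$, always with the same $V$.

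\medskip

\noindent\textbf{Step 3}. We show that the moduli part is affine in $x$ near $x_0$, and conclude. For each $Q$ over $\tilde Z$, the threshold $t_Q(x)$ is the minimum of finitely many rational affine functions of $x$. It is therefore continuous on $\Omega$. It is also affine near $x_0$, since two rational affine functions that agree at $x_0$ agree on $\Omega$. By generic smoothness, $t_Q(x)$ is identically $1$ for all but finitely many $Q\subset V$. After shrinking $\Omega$, the trace $\Mm^{\tilde Z}(x)_V$ is thus affine in $x$.

The equality $\Mm^{\tilde Z}(x)=\overline{\Mm^{\tilde Z}(x)_V}$ holds for rational $x$. By continuity of each coefficient, it holds on all of $\Omega$. Hence $\Mm^{\tilde Z}(x)$, $\Mm^Z(x)$, and $\Bb^Z(x)$ are affine in $x$.

Write $x_0=\sum_{i=1}^na_ix_i$ with $x_i\in\Omega$ rational, $a_i>0$, and $\sum a_i=1$. Then $\Mm^Z=\sum a_i\Mm^Z(x_i)$ is NQC$/U$. Since $\Bb^Z=\sum a_i\Bb^Z(x_i)$ and all coefficients are at most $1$, every glc place of $(Z,B_Z,\Mm^Z)$ is a glc place for each $x_i$.

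Let $T$ be $Z$ or such a place, and replace $U$ with an affine open subset meeting the image of $T$. By Step 1, $\Mm^Z(x_i)|_T\sim_{\Qq}\overline{D_i}$ for effective divisors $D_i$ on a common smooth model of $T$, and each $\overline{D_i}$ is almost free. By Lemma \ref{lem: almost free}, $\sum D_i$ is abundant$/U$. By (A2), so is $\sum a_iD_i$. Hence $\Mm^Z|_T$ is $\bb$-abundant$/U$.
\end{proof}

\end{document}
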